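\documentclass[aps,twocolumn,pra,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\kF}{k_{\text{F}}}
\newcommand{\EF}{E_{\text{F}}}
\newcommand{\TF}{T_{\text{F}}}
\newcommand{\Tc}{T_{\text{c}}}
\newcommand{\EH}{E_{\text{H}}}
\newcommand{\EP}{E_{\text{P}}}
\newcommand{\Li}{\mathrm{Li}}

\begin{document}

\title{Medium-bound pairs and pseudogap in ultracold Fermi gases across the
BCS-BEC crossover from controlled expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Whether a resonant Fermi gas has a pairing gap above the superfluid transition
temperature $\Tc$ is usually studied with ladder approximations, which have no
small parameter and disagree with one another. Here we answer the question in
two limits where vertex corrections are under control. For a three-dimensional
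gas at a narrow Feshbach resonance, $\kF R^*\gg1$, we obtain in closed form the
Hartree energy, the pseudogap, the linewidths, and the fermion and pair line
shapes, at any fixed $1/\kF a$ and $T>\Tc$. The medium raises the energy of two
atoms by more than that of a pair. It therefore binds pairs at unitarity and for
$a<0$, where no dimer exists in vacuum. The spectral function splits into two
branches, with a gap of order $\EF/\kF R^*$ and a minimum whose relative height
vanishes as the resonance narrows. The pseudogap temperature $T^*$ is sharply
defined and exceeds $\Tc$ at every coupling. Pairs remain sharp at energies far
above twice the gap. The same mechanism operates in the zero-range unitary gas
in $4-\varepsilon$ dimensions, where the gap at $\Tc$ approaches
$8\varepsilon\Tc\ln(1/\varepsilon)$. The results are asymptotic and do not settle
the case of a broad resonance in three dimensions.
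\end{abstract}

\maketitle

\section{INTRODUCTION}

A gap in the fermionic spectrum that survives above $\Tc$ was first widely
studied in the cuprates~\cite{Timusk}. One proposed cause is scattering from
noncondensed pairs~\cite{Janko,ChenPR}. Ultracold Fermi gases can test this idea,
since the scattering length $a$ can be tuned through the crossover from
Bardeen-Cooper-Schrieffer (BCS) pairing to Bose-Einstein condensation (BEC), and
the spectral function $A(\bk,\omega)$ can be measured by radio-frequency (rf) or
microwave spectroscopy~\cite{Gaebler,LiNature}.

The theoretical answer has depended on the approximation. Li
\emph{et al.}~\cite{Li} evaluated the self-energy convolution of the $G_0G$
pairing fluctuation theory for one iteration, with a constant Hartree energy in
the hole line. They found a pseudogap that grows from the BCS to the BEC side,
and pairs that become diffusive above twice the gap. Zhang
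\emph{et al.}~\cite{Zhang} added pair-pair interactions, reached self-consistency
at $\Tc$, and again found two branches. The fully dressed $GG$ theory gives at
most a weak pseudogap at unitarity~\cite{Johansen,Enss}. None of these
calculations controls the diagrams that it omits.

Two small parameters are available at unitarity. One is the width of the
Feshbach resonance~\cite{Gurarie}, and the other is the distance from four
dimensions~\cite{NishidaSon}. Both have been used for
thermodynamics~\cite{Gurarie,Nishida}. Narrow resonances have also been treated
numerically in ladder approximations~\cite{LiuHu,Tajima}, and Tajima found that
the gap in the density of states (DOS) at $\Tc$ shrinks to zero with the
width~\cite{Tajima}. That leaves open whether the gap is larger than the
linewidth, and whether it exists above $\Tc$. Pauli blocking suggests that it
does not, since it pushes the dimer threshold to the BEC
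side~\cite{Combescot,CLK}.

In this work we show that in both limits the threshold moves the other way. Our
main result concerns a three-dimensional gas with resonance length $R^*$ and
$\gamma\equiv1/\kF R^*\to0$, at fixed $1/\kF a$ and $T/\Tc>1$. The particle and
hole branches at momentum $k$ are separated by
\begin{equation}
2\Delta_k=\frac{1}{mR^*}\left[\frac1a+4\pi\sum_{\bp}
\frac{6f(\xi_p)+16\,b(2\xi_p)}{|\bp-\bk|^2}\right],
\label{eq:main}
\end{equation}
whenever this quantity is positive. Here $f$ and $b$ are the Fermi and Bose
functions, and $\xi_p=p^2/2m-\mu$. The gap is of order $\gamma\EF$, while the
linewidth is only of order $\gamma^2\ln(1/\gamma)\EF$. To our knowledge, this is
the first controlled calculation that gives such a gap in a balanced
three-dimensional Fermi gas at unitarity above $\Tc$. Following Ref.~\cite{Li},
we read the pseudogap from the energy distribution curves (EDCs). We use the
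word in the broad sense of Ref.~\cite{Mueller}, which does not require a Fermi
surface.

Section~\ref{sec:formalism} sets up the expansion and estimates all higher
orders. Section~\ref{sec:results} derives the gap, the line shapes and $T^*$,
treats the zero-range gas near four dimensions, and compares with the ladder
schemes. Section~\ref{sec:conclusions} states the conclusions and their limits.

\section{THEORETICAL FORMALISM}
\label{sec:formalism}

\subsection{Two-Channel Model}

We set $\hbar=k_{\text{B}}=1$, take unit volume, and use the Hamiltonian
\begin{align}
H={}&\sum_{\bk\sigma}\xi_k c^\dagger_{\bk\sigma}c_{\bk\sigma}
+\sum_{\bq}\Bigl(\frac{q^2}{4m}-2\mu+\nu_0\Bigr)\phi^\dagger_{\bq}\phi_{\bq}
\nonumber\\
&+g\sum_{\bk\bq}\bigl(\phi^\dagger_{\bq}c_{\bq-\bk\downarrow}c_{\bk\uparrow}
+\text{H.c.}\bigr).
\label{eq:H}
\end{align}
The renormalized detuning is $\nu=\nu_0-g^2\sum_{\bp}m/p^2$. The scattering
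amplitude is $-(1/a+ik+R^*k^2)^{-1}$, with~\cite{Petrov}
\begin{equation}
g^2=\frac{4\pi}{m^2R^*},\qquad \nu=-\frac{1}{mR^*a}.
\end{equation}
The zero-range model of Ref.~\cite{Li} is the case $R^*=0$. The many-body $T$
matrix $t$ is $g^2$ times the propagator of $\phi$. We denote the self-energies
of atoms and pairs by $\Sigma$ and $\Pi$, and define
\begin{equation}
E^*=\frac{1}{mR^{*2}}=2\gamma^2\EF,
\end{equation}
where $\EF=\TF=\kF^2/2m$, $\kF=(3\pi^2n)^{1/3}$, and $n$ counts free and paired
atoms.

At fixed $1/\kF a$ the detuning is $O(\gamma)\EF$. To zeroth order the gas is
thus an ideal mixture. Let $z=e^{\mu/T}$, $\lambda=\sqrt{2\pi/mT}$,
$F_s=-\Li_s(-z)$ and $L_s=\sqrt2\,\Li_s(z^2)$. The number equation is
\begin{equation}
n\lambda^3=2F_{3/2}+4L_{3/2}\equiv Q(z).
\label{eq:number}
\end{equation}
Pairs condense at $z=1$, where $Q(1)=(2+3\sqrt2)\zeta(3/2)$, so that
$\Tc\simeq0.204\,\TF$. Above $\Tc$ we have $\mu<0$, and all occupation numbers
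are bounded and smooth.

\subsection{Self-Energy Convolutions}

Bare perturbation theory fails near resonance. An atom of momentum $\bk$ and a
pair of momentum $2\bk$ have the same velocity, and the pair is then degenerate
with two such atoms. We therefore expand around propagators whose poles are the
true quasiparticle energies $E_k$ and $\Omega_q$. The differences from the bare
energies are counterterms, fixed self-consistently. The binding energy of a pair
in the medium is
\begin{equation}
2\Delta_k\equiv2E_k-\Omega_{2k}.
\label{eq:def}
\end{equation}
The retarded one-loop self-energies are
\begin{align}
\Sigma(\bk,\omega)&=g^2\sum_{\bp}
\frac{b(\Omega_{\bk+\bp})+f(E_p)}{\omega+E_p-\Omega_{\bk+\bp}},
\label{eq:Sigma1}\\
\Pi(2\bk,\Omega)&=g^2\sum_{\bp}\biggl[
\frac{1-2f(E_{\bk+\bp})}{\Omega-E_{\bk+\bp}-E_{\bk-\bp}}+\frac{m}{p^2}\biggr],
\label{eq:Pi1}
\end{align}
with $+i0$ understood in $\omega$ and $\Omega$.

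We need them within $O(\gamma)T$ of the poles. Let $x=|\bp-\bk|^2/4m$ be the
relative kinetic energy. The denominator in Eq.~\eqref{eq:Sigma1} is $x+D$, with
$D=\omega-E_k+2\Delta_k$. The momentum dependence of the shifts adds a term
$O(\gamma\sqrt{Tx})$, which is negligible for $x\gg E^*$ and moves the threshold
only by $O(E^*)$. The measure is
\begin{equation}
g^2\sum_{\bp}\;\to\;\frac{8}{\pi}\sqrt{E^*}\int_0^\infty\!\sqrt{x}\,dx,
\label{eq:measure}
\end{equation}
with an average over directions.

Now write $1/(x+D)=1/x-D/[x(x+D)]$. The first term is dominated by $x\sim T$,
where bare energies may be used. The second is dominated by $x\sim|D|\ll T$,
where the occupations take their values at $\bp=\bk$. Using
$\int_0^\infty dx\,D/[\sqrt{x}(x+D)]=\pi\sqrt{D}$, we find
\begin{align}
\Sigma(\bk,\omega)&=\EH(k)-8N_k\sqrt{E^*(\omega-E_k+2\Delta_k)},
\label{eq:Sigma}\\
\Pi(2\bk,\Omega)&=\EP(k)+\tau_k\sqrt{E^*(2E_k-\Omega)}.
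\label{eq:Pi}
\end{align}
The second line follows in the same way. There the relative energy is $p^2/m$,
so the measure is one eighth of Eq.~\eqref{eq:measure}. With $f_k=f(\xi_k)$ and
$b_k=b(2\xi_k)$, the coefficients are $N_k=f_k+b_k$ and $\tau_k=1-2f_k$. They obey
\begin{equation}
N_k^2=b_k(1+b_k),\qquad N_k\tau_k=f_k(1-f_k).
\label{eq:identities}
\end{equation}
The Hartree energy of an atom and the Pauli shift of a pair are
\begin{equation}
\EH=\frac{4\kappa_f+8\kappa_b}{mR^*},\qquad \EP=\frac{2\kappa_f}{mR^*},
\label{eq:shifts}
\end{equation}
where
\begin{equation}
\kappa_f=4\pi\sum_{\bp}\frac{f_p}{|\bp-\bk|^2},\quad
\kappa_b=4\pi\sum_{\bp}\frac{b_p}{|\bp-\bk|^2}.
\end{equation}
In the Bose term we have written the pair momentum as $2\bp$.

\subsection{Effects of Higher Orders}
\label{sec:counting}

Consider a connected subdiagram with $s$ external legs and $\ell$ loops, in which
the relative kinetic energies are of order $x$, with $|\Delta_k|\lesssim
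x\lesssim T$. It has $s+2\ell-2$ vertices and $s+3\ell-3$ internal lines. In the
comoving frame each line gives $1/x$, and each loop gives $x(mx)^{3/2}$ times
bounded occupation factors. Its size is therefore
\begin{equation}
g^{s-2}\,x^{3-s}\,(E^*/x)^{\ell/2}.
\label{eq:counting}
\end{equation}

This grows with $x$ only for $s=2$, $\ell=1$. That case produces the shifts in
Eq.~\eqref{eq:shifts}, which the counterterms remove from internal lines. The
case $s=2$, $\ell=2$ is marginal and gives $E^*\ln(T/|\Delta_k|)$. Every other
subdiagram decreases with $x$, so it is largest at the infrared cutoff
$x\sim|\Delta_k|$. Regions with several scales are estimated by applying
Eq.~\eqref{eq:counting} to the hardest subdiagram first and shrinking it to a
vertex. Each further loop then costs at most a factor
\begin{equation}
\eta_k\sim(1+N_k)\sqrt{E^*/|\Delta_k|}=O(\sqrt\gamma),
\label{eq:eta}
\end{equation}
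up to logarithms. The gap generated at one loop thus controls the rest of the
series. In vacuum, $\eta_k$ reduces to the few-body expansion parameter
$\sqrt{a/R^*}$~\cite{Levinsen}, which diverges at unitarity.

The estimate holds away from windows of width $O(E^*\ln\gamma^{-1})$ around the
poles and thresholds, where the Dyson equation supplies the broadening. For $a<0$
it also excludes a shell of momenta, of relative thickness
$O(\gamma)$ up to logarithms, on which $\Delta_k$ changes sign. This shell is too
thin to alter Eq.~\eqref{eq:shifts}.

Each line of a diagram joins a vertex $\phi^\dagger cc$ to a vertex
$\phi c^\dagger c^\dagger$. There are consequently no triangles, and crossed
diagrams first enter the self-energies at three loops. The two-loop terms are
just the one-loop diagrams with one internal line dressed.

In summary, the real shifts are given by Eq.~\eqref{eq:shifts} with relative
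error $O(\sqrt\gamma)$. The square roots in Eqs.~\eqref{eq:Sigma} and
\eqref{eq:Pi} give the leading damping wherever they are imaginary. Elsewhere the
damping begins at two loops.

\section{ANALYTICAL RESULTS AND DISCUSSIONS}
\label{sec:results}

\subsection{Hartree Energy and the Pseudogap}

The self-consistency conditions are $E_k=\xi_k+\EH$ and
$\Omega_{2k}=2\xi_k+\nu+\EP$. Hence $2\Delta_k=2\EH-\EP-\nu$, or
\begin{equation}
\frac{\Delta_k}{\EF}=\gamma\left[\frac{1}{\kF a}
+\frac{6\kappa_f+16\kappa_b}{\kF}\right]+O(\gamma^{3/2}),
\label{eq:gap}
\end{equation}
which is Eq.~\eqref{eq:main}. The medium term is positive at every $k$ and $T$.
At unitarity, pairs of every momentum are therefore bound.

The sign has a simple origin. A thermal atom collides with its partner at an
energy above the resonance, so level repulsion pushes both upward. This raises
the two-atom threshold by $8\kappa_f/mR^*$, which is four times the Pauli shift
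of the pair. Exchange with noncondensed pairs raises it further. Related
mean-field shifts are known for Bose gases~\cite{Duine} and for one impurity in a
Fermi sea~\cite{Trefzger}.

Two limits check the coefficients. First, for $z\ll1$ the Hartree energy changes
the pressure by $-2\sqrt{2TE^*/\pi}\,z^2/\lambda^3$. This agrees with the
Beth-Uhlenbeck formula~\cite{Beth} for the phase shift $\pi-1/R^*k$. Second, for
an atom and a dimer at rest in vacuum, Eq.~\eqref{eq:Sigma1} gives the coupling
$g^2/|\nu|=4\pi a/m$. The atom-dimer scattering length is then $4a/3$, the known
value for a narrow resonance~\cite{Levinsen}.

Both $\kappa_f$ and $\kappa_b$ are convolutions of radially decreasing functions.
The gap is thus largest at $k=0$, where $\kappa_f=2F_{1/2}/\lambda$ and
$\kappa_b=L_{1/2}/\lambda$. There,
\begin{equation}
\frac{\Delta_0}{\EF}=\gamma\left[\frac{1}{\kF a}+\frac{P(z)}{\kF\lambda}\right],
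\quad P=12F_{1/2}+16L_{1/2}.
\label{eq:gap0}
\end{equation}

\subsection{Fermion Spectral Function}

To decide whether the gap is visible, we need the damping inside it. We dress
either internal line of Eq.~\eqref{eq:Sigma1} once. That line is off shell by
$x$, and its spectral density is $|\text{Im}\,\Sigma|/\pi x^2$ or
$|\text{Im}\,\Pi|/\pi x^2$. For $x\gg|\Delta_k|$ this gives the half width
\begin{align}
\Gamma_k=\sum_{\bp}\frac{g^2}{x^2}\Bigl\{
&[b(\Omega_{\bk+\bp})+f(\xi_p-x)]\nonumber\\
&\quad\times|\text{Im}\,\Sigma(\bp,\xi_p-x)|\nonumber\\
+{}&[f(\xi_p)+b(\xi_k+\xi_p)]\nonumber\\
&\quad\times|\text{Im}\,\Pi(\bk+\bp,\xi_k+\xi_p)|\Bigr\}.
\label{eq:twoloop}
\end{align}
The two terms describe atom-pair and atom-atom collisions. For
$|\Delta_k|\ll x\ll T$, both square brackets equal $N_k$. The imaginary parts are
$8N_k\sqrt{E^*x}$ and $\tau_k\sqrt{E^*x}$. With Eq.~\eqref{eq:measure} the
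integral becomes $\int dx/x$, and Eq.~\eqref{eq:identities} yields
\begin{equation}
\Gamma_k=\frac{8E^*}{\pi}\bigl[f_k(1-f_k)+8b_k(1+b_k)\bigr]
\ln\frac{T}{|\Delta_k|},
\label{eq:Gamma}
\end{equation}
up to $O(E^*)$. Moving $\omega$ across the gap affects only the lower end of the
integral, so it leaves this logarithm unchanged. The atom-atom term is half the
collision rate for the cross section $4\pi/R^{*2}k_{\text{rel}}^4$, as it must be.

For $|\omega-E_k|=O(\gamma)T$, the spectral function is therefore
\begin{subequations}
\label{eq:A}
\begin{align}
A(\bk,\omega)&=\frac{2\Gamma(k,\omega)}{(\omega-E_k)^2+\Gamma(k,\omega)^2},\\
\Gamma(k,\omega)&=\Gamma_k+8N_k\sqrt{E^*(E_k-2\Delta_k-\omega)_+}\,,
\end{align}
\end{subequations}
where $(y)_+=\max(y,0)$.

When $\Delta_k>0$, the EDC has a sharp particle peak at $E_k$ and a hole branch
below $E_k-2\Delta_k$. In terms of $u=E_k-\omega$, the hole branch is
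\begin{equation}
A\simeq16N_k\frac{\sqrt{E^*(u-2\Delta_k)}}{u^2}.
\end{equation}
This is the dissociation line shape of a weakly bound dimer~\cite{Chin}, although
for $1/a\le0$ the binding comes entirely from the medium. The branch peaks at
$u=8\Delta_k/3$ and has weight $4N_k\sqrt{E^*/2\Delta_k}$. The minimum between
the branches lies at $u=2\Delta_k$. Its height relative to the hole peak is
\begin{equation}
\frac{A_{\text{min}}}{A_{\text{hole}}}
=\frac{16(8N_k+\tau_k)}{3\sqrt3\,\pi}\sqrt{\frac{E^*}{2\Delta_k}}\,
\ln\frac{T}{\Delta_k}.
\label{eq:depth}
\end{equation}
This vanishes as $\sqrt\gamma\ln(1/\gamma)$. As the resonance narrows, the gap
becomes smaller but better resolved.

When $\Delta_k<0$, the pole lies inside the continuum. The EDC then has a single
peak, of half width $8N_k\sqrt{2E^*|\Delta_k|}$.

The rf signal for a noninteracting final state is $A(\bk,\omega)f(\omega)$ at
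detuning $\xi_k-\omega$. The particle peak appears at the negative detuning
$-\EH(k)$. The hole branch starts at $(1/a+2\kappa_f+8\kappa_b)/mR^*$, which is
positive for $1/a\ge0$. The two signals then remain on opposite sides of the bare
line after integration over $\bk$. The DOS, in contrast, is unchanged at leading
order, because the gap follows the dispersion and the hole branch is weak.

\subsection{Pseudogap Temperature}

For $1/a\ge0$ the gap is open at every fixed $T>\Tc$. For $a<0$ it opens first at
$k=0$, at the temperature $T^*$ given by
\begin{equation}
\frac{1}{\kF|a|}=\frac{P(z)}{[3\pi^2Q(z)]^{1/3}}.
\label{eq:Tstar}
\end{equation}
Below $T^*$ it occupies a ball of momenta.

Equation~\eqref{eq:Tstar} has exactly one solution. Let a prime denote $z\,d/dz$,
so that $P'=12F_{-1/2}+32L_{-1/2}$ and $Q'=2F_{1/2}+8L_{1/2}$. The Cauchy-Schwarz
inequality gives $L_{-1/2}L_{3/2}\ge L_{1/2}^2$. Since $\frac12\le1-f\le1$ for
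$z\le1$, we also have $F_{-1/2}\ge F_{1/2}/2$ and $F_{3/2}\ge F_{1/2}$. It
follows that
\begin{equation}
3P'Q\ge3\bigl(\sqrt{12}\,F_{1/2}+\sqrt{128}\,L_{1/2}\bigr)^2>PQ'.
\end{equation}
The right side of Eq.~\eqref{eq:Tstar} therefore increases strictly with $z$, from
zero at $z=0$ to infinity at $z=1$. Hence $T^*>\Tc$ for every $a<0$. Moreover,
$\Delta_0$ grows monotonically both on cooling and on moving toward the BEC side.

For small $z$ we have $P\simeq12z$ and $Q\simeq2z$. Near $\Tc$, with $r=-2\mu$,
we have $P\simeq16\sqrt{2\pi T/r}$ and $Q\simeq Q(1)-8\sqrt{2\pi r/T}$. These give
\begin{subequations}
\begin{align}
T^*&\simeq\frac8\pi\,\kF|a|\,\TF, &&\kF|a|\gg1,\\
T^*&\simeq(1+c\,\kF|a|)\,\Tc, &&\kF|a|\ll1,
\end{align}
\end{subequations}
where $c=512\pi/\{3Q(1)[3\pi^2Q(1)]^{1/3}\}\simeq4.2$. The limit $\gamma\to0$ is
taken first.

At fixed small $\gamma$ the expansion ends just above $\Tc$. There $N_0\simeq T/r$
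and $\Delta_0\simeq8T\sqrt{E^*/r}$, so $\eta_0\sim(T^2E^*/r^3)^{1/4}$. Our formulas
thus require $(T-\Tc)/\Tc\gg\gamma^{1/3}$. At that boundary the gap has grown to
order $(\Tc^2E^*)^{1/3}\sim\gamma^{2/3}\EF$. Closer to $\Tc$ all loop orders
contribute, and we have not determined the line shape.

\subsection{Pair Spectral Function}

For $\Delta_k>0$, Eq.~\eqref{eq:Pi} is real at the pair pole, so the pair width
also begins at two loops. One atom in the bubble is on shell. The other lies a
distance $x=p^2/m$ below its shell, where its spectral density is
$8N_k\sqrt{E^*x}/\pi x^2$. We multiply by $\pi\tau_k$, by 2 for the choice of
atom, and by the measure $\sqrt{E^*x}\,dx/\pi$. To logarithmic accuracy,
\begin{equation}
\Gamma^{\text{p}}_k=\frac{16E^*}{\pi}f_k(1-f_k)\ln\frac{T}{\Delta_k}.
\end{equation}
If $\Gamma^{\text{ap}}_k$ denotes the atom-pair term of Eq.~\eqref{eq:Gamma}, then
$2f_k(1-f_k)\Gamma^{\text{ap}}_k=8b_k(1+b_k)\Gamma^{\text{p}}_k$. This is
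required, since both sides count the same collisions. The factors come from the
two spins and from $d^3q=8\,d^3k$.

Near the pole, the pair spectral function $B=-2\,\text{Im}\,t$ is
\begin{subequations}
\begin{align}
B(2\bk,\Omega)&=\frac{2g^2\,\Gamma^{\text{p}}(k,\Omega)}
{(\Omega-\Omega_{2k})^2+\Gamma^{\text{p}}(k,\Omega)^2},\\
\Gamma^{\text{p}}(k,\Omega)&=\Gamma^{\text{p}}_k
+\tau_k\sqrt{E^*(\Omega-\Omega_{2k}-2\Delta_k)_+}\,.
\end{align}
\end{subequations}
The breakup continuum starts $2\Delta_k$ above the pair dispersion. A typical
pair at unitarity has energy $\Omega_{2k}\sim T\gg2\Delta_k$, yet its width is much
smaller than $\Delta_k$. The onset of diffusive behavior at $\Omega=2\Delta$ found
in Ref.~\cite{Li} is therefore not a general property of a pairing pseudogap. Here
the lifetime is limited mainly by elastic collisions with atoms.

\subsection{Zero-Range Gas near Four Dimensions}

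The binding does not rely on a large effective range. In $d=4-\varepsilon$, the
zero-range gas at unitarity is described by the diagrams of Eq.~\eqref{eq:H} with
$\nu=0$ and $g^2=8\pi^2\varepsilon/m^2$, up to relative corrections of order
$\varepsilon$~\cite{NishidaSon,Nishida}. The kinematics leading to
Eq.~\eqref{eq:shifts} holds in any dimension, so again $2\EH>\EP$ at every $k$.

The measure \eqref{eq:measure} becomes $8\varepsilon\int x\,dx$. At $k=0$,
\begin{equation}
\Sigma(0,\omega)=8\varepsilon\int_0^\infty\! x\,dx\,
\frac{b(x-2\mu)+f(2x-\mu)}{x+D}.
\label{eq:Sigma4}
\end{equation}
Setting $D=0$ gives $\EH=\varepsilon T[4\ln(1+z)-8\ln(1-z^2)]$. Likewise
$\EP=2\varepsilon T\ln(1+z)$. At fixed $T>\Tc$ we obtain
\begin{equation}
\Delta_0=\varepsilon T\bigl[3\ln(1+z)-8\ln(1-z^2)\bigr].
\end{equation}

The damping is now $\Gamma_0+8\pi\varepsilon N_0(u-2\Delta_0)_+$, where
Eq.~\eqref{eq:twoloop} gives $\Gamma_0=O(\varepsilon^2)T$ without a logarithm.
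Differentiating $A\simeq2\Gamma/u^2$ shows that a second peak exists precisely when
\begin{equation}
8\pi\varepsilon N_0\Delta_0>\Gamma_0.
\label{eq:criterion}
\end{equation}
Both sides are of order $\varepsilon^2$, so the condition depends only on $T/\Tc$.
For $r\ll T$ the left side is $64\pi\varepsilon^2(T^2/r)\ln(T/r)$. On the right,
the leading term has two Bose factors. The pair inside $\text{Im}\,\Sigma$ has
momentum $2\bp+p\,\hat{\mathbf n}$, with $\hat{\mathbf n}$ a unit vector. Both
factors are thus at most $T/(x+r)$, and to leading order
\begin{equation}
\Gamma_0\le64\pi\varepsilon^2\int_0^\infty\frac{T^2dx}{(x+r)^2}
=\frac{64\pi\varepsilon^2T^2}{r}.
\end{equation}
Equation~\eqref{eq:criterion} therefore holds over a range of $T/\Tc$ that stays
finite as $\varepsilon\to0$.

This expansion also reaches $\Tc$ itself. There $\Omega_0=0$, which requires
$\mu=\varepsilon\Tc\ln2$~\cite{Nishida}. Equation~\eqref{eq:def} gives
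$E_0=\Delta_0$, so $D=\omega+\Delta_0$. The occupations in Eq.~\eqref{eq:Sigma4}
become $b(x)+f(2x)$, and $D$ must be kept to cut off the infrared logarithm. For
$|D|\ll\Tc$,
\begin{equation}
\Sigma(0,\omega)=8\varepsilon\Tc\ln\frac{\sqrt2\,\Tc}{\omega+\Delta_0}.
\end{equation}
The pole condition $\Delta_0=-\mu+\Sigma(0,\Delta_0)$ then yields
\begin{equation}
\Delta_0(\Tc)=8\varepsilon\Tc\,W\!\left(\frac{2^{-29/8}}{\varepsilon}\right)
\simeq8\varepsilon\Tc\ln\frac1\varepsilon,
\label{eq:gap4}
\end{equation}
where $W$ is the Lambert function. Each further loop at energy $x$ carries
$\varepsilon$ and at most one Bose factor $\Tc/x$. The expansion parameter is thus
$\varepsilon\Tc/\Delta_0\sim1/\ln(1/\varepsilon)$.

The particle peak lies at $+\Delta_0$. The hole branch, on which
$|\text{Im}\,\Sigma|=8\pi\varepsilon\Tc$, starts at $-\Delta_0$. Between them the
damping is smaller by a factor of order $1/\ln(1/\varepsilon)$. Free atoms with the
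same positive $\mu$ would have a Fermi surface. Noncondensed pairs remove it, and
leave a gap at $k=0$ centered on the chemical potential.

\subsection{Comparison with $T$-Matrix Schemes}

The narrow-resonance results can be used to test the ladder schemes.

In the $G_0G_0$ scheme the breakup threshold stays at $2\xi_k$. At unitarity the
pair lies above it by $\EP$, so this scheme gets the sign of the binding energy
wrong. Its pair width is of order $\gamma^{3/2}$ instead of
$\gamma^2\ln(1/\gamma)$.

The $G_0G$ equations of Ref.~\cite{Li} place a constant shift $\bar E$ in $G_0$.
Their self-consistent solution has the gap $\EH(k)+\bar E-\EP(k)-\nu$. Shifting
$G_0$ is thus the right step, but the remaining error $\bar E-\EH(k)$ is of the
same order as the gap. Because $G_0$ is undamped, the scheme also omits the
atom-pair term of Eq.~\eqref{eq:Gamma}, which dominates at small $k$ near $\Tc$.

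The $GG$ scheme contains every diagram through two loops, so it reproduces our
results. Full dressing of the hole line does not in itself destroy a pseudogap.

\section{CONCLUSIONS}
\label{sec:conclusions}

We have calculated the normal-state spectra of a resonant Fermi gas
self-consistently, in two limits where the omitted diagrams are parametrically
small. In both, the Hartree energy of the atoms outweighs Pauli blocking and binds
pairs that are unbound in vacuum. For a narrow resonance in three dimensions, this
gives the gap \eqref{eq:main}, the line shape \eqref{eq:A} and the pseudogap line
\eqref{eq:Tstar} across the crossover. For the zero-range gas near four
dimensions, it gives the gap \eqref{eq:gap4} at $\Tc$. In these limits, a pairing
gap above $\Tc$ at unitarity is a property of the Hamiltonian and does not depend
on a choice of ladder scheme.

The results fall short of the broad resonance studied in
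Refs.~\cite{Li,LiNature}, which corresponds to $\gamma\to\infty$ or
$\varepsilon=1$. That gas has a large underlying Fermi surface and a negative
Hartree energy, and ours has neither. Our expansions are asymptotic, with errors
estimated by power counting, and they set in slowly. At unitarity, with $T\sim\TF$
and $k=0$, the ratio \eqref{eq:depth} is still of order one for $\kF R^*\sim10^2$.
Their immediate use is as a benchmark. A theory of the pseudogap that is extended
to finite $R^*$ should reproduce Eqs.~\eqref{eq:gap} and \eqref{eq:Gamma}.

\end{document}
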